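\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\fF}{\mathfrak F}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of optimal Wasserstein-2 rates in the CLT
for weakly dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the optimal Wasserstein-2 bounds in the
CLT recently obtained by Hafouta and Lepp\"anen. One argument covers sequences with
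functional correlation decay, bounded $\phi$-mixing sequences, and $\psi$-mixing
sequences with four moments. It consists of a test function read off from the
monotone coupling, a Stein identity with a single remainder, and a covariance
estimate. No comparison with sums of independent variables is needed.
The hypotheses are unchanged, and the resulting bounds have one term instead of two.
\end{abstract}

\section{Introduction}

For centered, square integrable random variables $X_0,X_1,\ldots$, write
\[
S_N=X_0+\dots+X_{N-1},\qquad V_N=\Var(S_N),\qquad W_N=V_N^{-1/2}S_N ,
\]
where we always assume $V_N>0$. Under weak dependence, the central limit theorem
(CLT) says that $W_N$ is approximately standard normal, and the Berry--Esseen
theorem suggests an error of order $N^{-1/2}$. We measure the error by
\[
\cW_2(W)=\inf\|W'-Z\|_2 ,
\]
the infimum being over couplings of a copy $W'$ of $W$ with $Z\sim N(0,1)$.

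For independent summands with four moments, the rate $N^{-1/2}$ in this metric is
due to Rio \cite{Rio}, and Bobkov \cite{Bob} treated Wasserstein distances of all
orders. Fang \cite{Fang} obtained the rate under local dependence, Dedecker,
Merlev\`ede and Rio \cite{DMR} for bounded stationary $\alpha$-mixing sequences,
and Liu and Austern \cite{LA} for $\alpha$-mixing random fields. Recently Hafouta
and Lepp\"anen \cite[Theorems 7, 21 and 26]{HL} established it, without
stationarity, in three settings: under functional correlation decay, for bounded
$\phi$-mixing sequences, and for $\psi$-mixing sequences bounded in $L^4$.

We prove these three theorems together, in the form
\begin{equation}\label{eq:intro}
\cW_2(W_N)\le C\Big(1+\sum_{m\ge1}m^2\rho(m)\Big)\gamma^3NV_N^{-3/2}.
\end{equation}
Here $C$ is absolute, $\rho$ is the decay rate, and $\gamma$ bounds the summands in
$L^\infty$ or $L^4$. The bounds in \cite{HL} contain a further term, of order
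$\sqrt N/V_N$, which turns out to be unnecessary.

The proof in \cite{HL} splits the Stein error into a third moment term and six
families of remainders, and estimates them in each setting. Following \cite{Fang},
it then constructs an iid sum with the same third moment as $W_N$. It compares the
two sums by Rio's inequality between Wasserstein and Zolotarev distances, and applies
Barbour's expansion \cite{Bar86} and Bobkov's theorem to the iid sum.
The proofs in \cite{DMR,LA} also pass through an auxiliary iid sum.
Two observations let us avoid this.

First, Rio's inequality can be proved with a test function whose derivative has
Gaussian $L^2$ norm at most $\cW_2(W)$. For this function the third moment term is
itself bounded by a multiple of $|EW^3|\,\cW_2(W)$, so there is nothing to match.
Second, if the summands are removed from $W$ continuously, then two uses of the
fundamental theorem of calculus express the whole Stein error as one double integral.
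Its remainder is estimated by decoupling at the largest of three gaps.

Several ingredients come from earlier work. The first inequality in
Lemma \ref{lem:test} is Rio's \cite{Rio}; see \cite{BB} for the sharpness of its
constant. We prove it with Minty's parametrization of a monotone graph \cite{Min}.
The formula for the solution of Stein's equation goes back to \cite{Bar90,Got}, and
the bound on its third derivative to \cite{Bar86,Daly}. Closing the argument by an
inequality with $\cW_2$ on both sides is an idea of \cite{Fang}. Removing summands
in order of their distance from a given index is the method of Sunklodas
\cite{Sun}, used in \cite{LS,HL}. Repeatedly centered products are classical in
cumulant estimates for mixing sequences \cite{SS}. Our contribution is the pair of
observations above and the unified argument they allow. Everything needed for
\eqref{eq:intro} is proved below from textbook facts.

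Section \ref{sec:general} contains a bound valid under arbitrary dependence.
In Section \ref{sec:main} we deduce \eqref{eq:intro} from a decoupling assumption.
Section \ref{sec:apps} checks this assumption in the three settings and recovers the
rate $V_N^{-1/2}$ for bounded $\psi$-mixing sequences with arbitrary variance growth.
We do not revisit the nonconventional sums of \cite{HL}, or the verification there
of correlation bounds for particular maps.

\section{A Wasserstein-2 bound for arbitrary sums}\label{sec:general}

Let $I=\{0,\ldots,N-1\}$. Let $(Y_i)_{i\in I}$ be centered random variables in
$L^3$ whose sum $W$ satisfies $EW^2=1$. Let $d:I\times I\to I$ be any function,
thought of as a distance. For $n\in I$ and real $r,s\in[0,N]$, define
\begin{equation}\label{eq:defs}
\xi_s=\sum_{i:\,d(i,n)=\lfloor s\rfloor}Y_i,\qquad
T_s=\int_s^N\xi_t\,dt,\qquad
U_{r,s}=\big(Y_n\xi_r\mathbf 1_{\{r<s\}}-E[Y_n\xi_r]\big)\xi_s .
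\end{equation}
These variables depend on $n$, which we suppress. The path $T_s$ is piecewise linear
and runs from $T_0=W$ to $T_N=0$. Double integrals below are over $[0,N]^2$.

Let $\fF$ be the class of $f\in C^2(\bR)$ such that $f''$ is bounded and
$1$-Lipschitz. Put
\[
\kappa=\sum_{n\in I}\iint EU_{r,s}\,dr\,ds,\qquad
R(f)=\sum_{n\in I}\iint E\big[U_{r,s}\big(f''(T_s)-Ef''(W)\big)\big]\,dr\,ds .
\]

\begin{proposition}\label{prop:general}
For every $f\in\fF$,
\begin{equation}\label{eq:identity}
E[Wf(W)-f'(W)]=\kappa\,Ef''(W)+R(f).
\end{equation}
Moreover,
\begin{equation}\label{eq:general}
\cW_2(W)\le 22|\kappa|+4\sup_{f\in\fF}|R(f)|^{1/2}.
\end{equation}
\end{proposition}

Taking $f(x)=x^2/2$ shows that $\kappa=EW^3/2$. Thus $R(f)$ is the quantity that is
split into six terms in the proof of \cite[Proposition 1]{HL}, and
\eqref{eq:general} takes the place of that proposition.

\subsection{Proof of Proposition \ref{prop:general}}

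We first choose a test function and then solve Stein's equation for it.
Throughout, $Z\sim N(0,1)$ and $w=\cW_2(W)$.

\begin{lemma}\label{lem:test}
There is a function $h\in C^1(\bR)$ whose derivative $u=h'$ is $1$-Lipschitz and
for which
\[
w^2\le4\big(Eh(W)-Eh(Z)\big),\qquad \|u(Z)\|_2\le w .
\]
\end{lemma}

\begin{proof}
Use the monotone coupling: $W=q(Z)$ with $q$ nondecreasing, and $\|W-Z\|_2=w$.
Set $M(z)=(q(z)+z)/2$ and $\Delta(z)=(q(z)-z)/2$. For $z<z'$, monotonicity gives
\[
|\Delta(z')-\Delta(z)|\le M(z')-M(z).
\]
So $u(M(z))=\Delta(z)$ defines a $1$-Lipschitz function on the range of $M$.
Extend it to a $1$-Lipschitz function on $\bR$, and let $h$ be a primitive.
Writing $M=M(Z)$ and $\Delta=\Delta(Z)$, we have $W=M+\Delta$ and $Z=M-\Delta$.
Therefore
\[
h(W)-h(Z)=\int_{-1}^1\Delta\,u(M+t\Delta)\,dt
\ge\int_{-1}^1(1-|t|)\Delta^2\,dt=\tfrac14(W-Z)^2 ,
\]
and $|u(Z)|\le|u(M)|+|\Delta|=|W-Z|$. Both claims follow by integration.
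\end{proof}

\begin{lemma}\label{lem:stein}
Suppose that $u=h'$ is $1$-Lipschitz. Then the equation
\begin{equation}\label{eq:stein}
f'(x)-xf(x)=h(x)-Eh(Z)
\end{equation}
has a solution with $f/4\in\fF$ and $|Ef''(Z)|\le\sqrt2\,\|u(Z)\|_2$.
\end{lemma}

\begin{proof}
Let $x_t=tx+\sqrt{1-t^2}\,Z$ and $f(x)=-\int_0^1Eu(x_t)\,dt$. Then
$f'(x)=-\int_0^1t\,Eu'(x_t)\,dt$, so $|f'|\le1/2$. Gaussian integration by parts gives
\[
\frac d{dt}Eh(x_t)=x\,Eu(x_t)-t\,Eu'(x_t),\qquad 0<t<1,
\]
and integrating in $t$ yields \eqref{eq:stein}.

By \eqref{eq:stein}, $f''=xf'+f+u$ is locally Lipschitz and grows at most linearly.
Differentiating once more, we find that almost everywhere
\[
f'''-xf''=v,\qquad\text{where } v=2f'+u' \text{ and } |v|\le2 .
\]
Equivalently, $(e^{-x^2/2}f'')'=e^{-x^2/2}v$. Integrate from $x$ to $+\infty$ if
$x>0$, and from $-\infty$ to $x$ if $x<0$. This gives
\[
|f''(x)|\le2e^{x^2/2}\int_{|x|}^\infty e^{-y^2/2}\,dy\le\frac2{|x|}.
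\]
Hence $f''$ is bounded and $|f'''|\le|xf''|+|v|\le4$ almost everywhere.

Finally, if $x$ is replaced by an independent standard normal variable, then $x_t$
is standard normal. So $\|f(Z)\|_2\le\|u(Z)\|_2$ by Jensen's inequality, and
\[
|Ef''(Z)|=|E[(Z^2-1)f(Z)]|\le\sqrt2\,\|u(Z)\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
For $g\in C^1(\bR)$, the fundamental theorem of calculus gives
\begin{equation}\label{eq:ftc}
g(T_r)=g(0)+\int_r^N\xi_s\,g'(T_s)\,ds .
\end{equation}
Apply this with $g=f$ and $r=0$. Since $EY_n=0$ and $W=\int_0^N\xi_r\,dr$,
\[
E[Y_nf(W)]-E[Y_nW]\,Ef'(W)
=\int_0^N\Big(E[Y_n\xi_rf'(T_r)]-E[Y_n\xi_r]\,Ef'(T_0)\Big)\,dr .
\]
Now apply \eqref{eq:ftc} to both $f'(T_r)$ and $f'(T_0)$. The terms containing
$f'(0)$ cancel, and the right-hand side becomes $\iint E[U_{r,s}f''(T_s)]\,dr\,ds$.
All terms are integrable because $f''$ is bounded and $Y_i\in L^3$.
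Summing over $n$ and using $EW^2=1$ proves \eqref{eq:identity}.

Next take $h$ from Lemma \ref{lem:test} and $f$ from Lemma \ref{lem:stein}.
Since $f''$ is $4$-Lipschitz,
\[
|Ef''(W)|\le|Ef''(Z)|+4w\le(\sqrt2+4)w .
\]
Let $\delta$ be the supremum of $|R|$ over $\fF$. By \eqref{eq:stein}, and by
\eqref{eq:identity} applied to $f/4$,
\[
w^2\le4\,E[f'(W)-Wf(W)]\le22|\kappa|\,w+16\delta .
\]
This implies $w\le22|\kappa|+4\sqrt\delta$.
\end{proof}

\section{Optimal CLT $\cW_2$-rates under decoupling}\label{sec:main}

Let $(X_i)_{i\in I}$ be centered. For $m\ge1$ and $0\le k<N-m$, let $\mu_{k,m}$ be
the joint law of the vectors $(X_i)_{i\le k}$ and $(X_i)_{i\ge k+m}$, and let
$\nu_{k,m}$ be the product of their laws. Write $\Lip(F)$ for the largest Lipschitz
constant of $F$ in a single coordinate, the others being fixed. We consider two
assumptions, each involving a number $\gamma>0$ and numbers $\rho(m)\ge0$.

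\medskip
\noindent\textbf{Assumption A.} We have $|X_i|\le\gamma$ for all $i$. For all $k,m$
and all Lipschitz functions $F$ of the corresponding coordinates, each ranging over
$[-\gamma,\gamma]$,
\[
\Big|\int F\,d(\mu_{k,m}-\nu_{k,m})\Big|
\le\rho(m)\big(\|F\|_\infty+\gamma\Lip(F)\big).
\]

\noindent\textbf{Assumption B.} We have $\|X_i\|_4\le\gamma$ for all $i$. For all
$k,m$ and all $F\in L^1(\mu_{k,m}+\nu_{k,m})$,
\[
\Big|\int F\,d(\mu_{k,m}-\nu_{k,m})\Big|\le\rho(m)\int|F|\,d\nu_{k,m}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, under either assumption,
\[
\cW_2(W_N)\le CK\gamma^3NV_N^{-3/2},\qquad\text{where }
K=1+\sum_{m=1}^{N-1}m^2\rho(m).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

The letter $C$ denotes absolute constants. The assumptions and the conclusion are
unchanged when $\gamma$ and all $X_i$ are multiplied by the same positive number.
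We may therefore assume $V_N=1$ and use \eqref{eq:defs} with $Y_i=X_i$ and
$d(i,n)=|i-n|$. Then $\xi_0=X_n$, and each $\xi_k$ has at most two summands.
Put $\rho_*(0)=1$ and $\rho_*(m)=\min\{1,\rho(m)\}$ for $m\ge1$, so that
\[
\sum_{m=0}^{N-1}(m+1)^2\rho_*(m)\le4K .
\]

Fix $n\in I$, $f\in\fF$ and $s\in[0,N)$, and let $j=\lfloor s\rfloor$. We have
\begin{equation}\label{eq:telescope}
f''(T_s)=f''(0)+\sum_{k=j}^{N-1}D_k,\qquad\text{where }
D_k=f''(T_{\max\{s,k\}})-f''(T_{k+1}).
\end{equation}
Call $\xi_k$ and $D_k$ the \emph{factors of level $k$}. As a function of
$(X_i)_{i\in I}$, such a factor depends only on the coordinates with $|i-n|\ge k$
and is bounded in absolute value by $|\xi_k|$. It is also $2$-Lipschitz in each
coordinate, because each $T_t$ is a linear form with coefficients in $[0,1]$.

\begin{lemma}\label{lem:cov}
Let $0\le a\le b<N$ be integers. Let $P$ be a product of variables $\xi_l$ with
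$l\le a$, and let $Q$ be a product of factors of level at least $b$. If $P$ and $Q$
have $p\le4$ factors in total, then
\[
|\Cov(P,Q)|\le C\gamma^p\rho_*(b-a).
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\int|PQ|\,d\pi\le(2\gamma)^p
\end{equation}
for every law $\pi$ under which each coordinate has its original distribution.
Hence $|\Cov(P,Q)|\le2(2\gamma)^p$, and it suffices to prove the bound with
$\rho(m)$ in place of $\rho_*(m)$ when $m=b-a\ge1$.

Label the blocks $(X_i)_{i\le n-b}$, $(X_i)_{|i-n|\le a}$ and $(X_i)_{i\ge n+b}$ by
$1,2,3$. Write $\pi_1$, $\pi_{12}$, and so on, for their laws and joint laws.
Since $P$ depends only on block $2$ and $Q$ only on blocks $1$ and $3$, the
covariance is the integral of $PQ$ against
\begin{align*}
\pi_{123}-\pi_2\otimes\pi_{13}
={}&(\pi_{123}-\pi_{12}\otimes\pi_3)
+(\pi_{12}-\pi_1\otimes\pi_2)\otimes\pi_3\\
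&+\pi_2\otimes(\pi_1\otimes\pi_3-\pi_{13}).
\end{align*}
Up to sign, each bracket is a marginal of some $\mu_{k,m}-\nu_{k,m}$, or is zero if
a block it separates is empty. Apply the assumption to each bracket. In the last two
terms, first fix the remaining block and then integrate over it.

Under Assumption A, each term is at most $C\gamma^p\rho(m)$, because
\[
\|PQ\|_\infty+\gamma\Lip(PQ)\le(1+p)(2\gamma)^p
\]
on the cube. Under Assumption B, the same bound follows from \eqref{eq:holder}.
\end{proof}

We now estimate the two terms in \eqref{eq:general}. Write $i=\lfloor r\rfloor$
and, as before, $j=\lfloor s\rfloor$.

\medskip
\noindent\textbf{Bound on $\kappa$.}
If $r\ge s$, then $EU_{r,s}=0$. If $r<s$, then $i\le j$ and
\[
EU_{r,s}=\Cov(\xi_0,\xi_i\xi_j)=\Cov(\xi_0\xi_i,\xi_j).
\]
Lemma \ref{lem:cov} gives $|EU_{r,s}|\le C\gamma^3\rho_*(m)$ with
$m=\max\{i,j-i\}$. A given $m$ arises from at most $2(m+1)$ pairs $i\le j$, and for
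these $s\le2m+1$. Thus
\begin{equation}\label{eq:third}
\iint(1+s)\,|EU_{r,s}|\,dr\,ds\le CK\gamma^3 .
\end{equation}
In particular, $|\kappa|\le CK\gamma^3N$.

\medskip
\noindent\textbf{Bound on $R(f)$.}
By \eqref{eq:telescope}, the integrand of $R(f)$ equals
\begin{equation}\label{eq:split}
EU_{r,s}\cdot E[f''(T_s)-f''(W)]+\sum_{k=j}^{N-1}\Cov(U_{r,s},D_k).
\end{equation}
Since $E|T_s-W|\le2\gamma s$, the integral of the first term is at most
$CK\gamma^4$ in absolute value, by \eqref{eq:third}. For the other terms we claim that
\begin{equation}\label{eq:fourth}
|\Cov(U_{r,s},D_k)|\le C\gamma^4\rho_*(m),\qquad m=\max\{i,\,j-i,\,k-j\}.
\end{equation}
Let $B=\Cov(\xi_0,\xi_i)\Cov(\xi_j,D_k)$. By Lemma \ref{lem:cov},
\[
|B|\le C\gamma^4\min\{\rho_*(i),\rho_*(k-j)\}.
\]
If $r\ge s$, then $j-i\le0$ and $\Cov(U_{r,s},D_k)=-B$, which gives
\eqref{eq:fourth}. If $r<s$, then $i\le j\le k$, and with
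$\overline D_k=D_k-ED_k$ we can write the covariance in three ways:
\begin{align*}
\Cov(U_{r,s},D_k)
&=\Cov(\xi_0,\ \xi_i\xi_j\overline D_k)-B\\
&=\Cov(\xi_0\xi_i,\ \xi_j\overline D_k)\\
&=\Cov(\xi_0\xi_i\xi_j,\ D_k)-B .
\end{align*}
Expand $\overline D_k$, use $|ED_k|\le2\gamma$, and apply Lemma \ref{lem:cov} with
$(a,b)=(0,i)$, $(i,j)$ and $(j,k)$ respectively. The three lines are bounded by
$C\gamma^4$ times $\rho_*(i)$, $\rho_*(j-i)$ and $\rho_*(k-j)$.
This proves \eqref{eq:fourth}.

The vector $(i,j-i,k-j)$ lies in $[-m,m]^3$ and has a coordinate equal to $m$.
So a given $m$ arises from at most $3(2m+1)^2$ triples $(i,j,k)$.
Integrating \eqref{eq:split} and summing over $n$, we get $|R(f)|\le CK\gamma^4N$.

\medskip
\noindent\textbf{Conclusion.}
One more use of Lemma \ref{lem:cov} gives
\[
1=V_N=\sum_{n\in I}\sum_{i\in I}\Cov(\xi_0,\xi_i)\le CK\gamma^2N .
\]
Multiplying the last two bounds yields $|R(f)|\le C(K\gamma^3N)^2$. The theorem now
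follows from Proposition \ref{prop:general}. \qed

\section{Rates for dynamical systems and mixing sequences}\label{sec:apps}

We recall the three dependence conditions of \cite{HL}. The
\emph{functional correlation bound} with constants $L\ge1$, $C_*$ and $\theta$
requires that $|X_i|\le L$ and that
\begin{align*}
\big|EF(X_{n_1},\ldots,X_{n_k})
&-EF(X_{n_1},\ldots,X_{n_l},X'_{n_{l+1}},\ldots,X'_{n_k})\big|\\
&\le C_*\big(\|F\|_\infty+\Lip(F)\big)(n_{l+1}-n_l)^{-\theta}
\end{align*}
for all $0\le n_1<\dots<n_k<N$, all $1\le l<k$, and all Lipschitz
$F:[-L,L]^k\to\bR$. Here $X'$ is an independent copy of $X$. The variables and the
constants $L,C_*$ may depend on $N$. The mixing coefficients are
\[
\phi(m)=\sup|P(B\mid A)-P(B)|,\qquad
\psi(m)=\sup\Big|\frac{P(A\cap B)}{P(A)P(B)}-1\Big|,
\]
with suprema over $k$ and over events $A\in\sigma(X_i:i\le k)$ and
$B\in\sigma(X_i:i\ge k+m)$ of positive probability.

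\begin{corollary}\label{cor:three}
Let $X_0,\ldots,X_{N-1}$ be centered.
\begin{enumerate}
\item[(i)] If the functional correlation bound holds with $\theta>3$, then
\[
\cW_2(W_N)\le C_\theta(1+C_*)L^3NV_N^{-3/2},
\]
where $C_\theta$ depends only on $\theta$.
\item[(ii)] If $\|X_i\|_\infty\le\gamma$ for all $i$, then
\[
\cW_2(W_N)\le C\Big(1+\sum_{m\ge1}m^2\phi(m)\Big)\gamma^3NV_N^{-3/2}.
\]
\item[(iii)] If $\|X_i\|_4\le\gamma$ for all $i$, then
\[
\cW_2(W_N)\le C\Big(1+\sum_{m\ge1}m^2\psi(m)\Big)\gamma^3NV_N^{-3/2}.
\]
\end{enumerate}
In each case $\cW_2(W_N)=O(N^{-1/2})$, provided that the constants and series are
bounded in $N$ and that $\liminf V_N/N>0$.
\end{corollary}

\begin{proof}
(i) Since $L\ge1$, Assumption A holds with $\gamma=L$ and $\rho(m)=C_*m^{-\theta}$.

(ii) Let $2\beta(m)$ be the supremum over $k$ of the total variation norm of
$\mu_{k,m}-\nu_{k,m}$. Assumption A holds with $\rho=2\beta$, and it is standard that
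$\beta\le\phi$ \cite[Section 1]{Bra}.

(iii) We may assume that the series is finite. The inequalities
\[
(1-\psi(m))\,\nu_{k,m}\le\mu_{k,m}\le(1+\psi(m))\,\nu_{k,m}
\]
hold on rectangles by definition, and hence on all Borel sets by the monotone class
theorem. So Assumption B holds with $\rho=\psi$.
\end{proof}

\begin{remark}
Parts (i), (ii) and (iii) contain Theorems 7, 21 and 26 of \cite{HL}, respectively.
The proof shows that (ii) also holds with $\beta$ in place of $\phi$.
The constants in the last two of those theorems are described as absolute, but they
must be understood to depend on the mixing coefficients. Indeed, if
$X_0,\ldots,X_{N-1}$ all equal one symmetric random sign, then $V_N=N^2$ while $W_N$
is that same sign.
\end{remark}

\begin{remark}
Suppose that the sequence is weakly stationary and that the series in (ii) or (iii)
is finite. Then $\sum_mm|\Cov(X_0,X_m)|<\infty$, so $V_N=\sigma^2N+O(1)$ for some
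$\sigma\ge0$. If $\sigma=0$, the variances are bounded, and this forces
$X_n=G_{n+1}-G_n$ for a weakly stationary sequence $(G_n)$ \cite[Section 18.2]{IL}.
Outside this case the rate is therefore $O(N^{-1/2})$.
\end{remark}

\subsection{Application to $\psi$-mixing sequences with arbitrary variance growth}

For completeness we deduce \cite[Theorem 33]{HL}. The blocking follows that paper,
and the tail estimate for the blocks is an argument of Peligrad \cite{Pel}.

\begin{corollary}
If the $X_i$ are centered, $|X_i|\le\gamma$ and $\sum_mm^2\psi(m)<\infty$, then
\[
\cW_2(W_N)\le C_\psi\gamma V_N^{-1/2},
\]
where $C_\psi$ depends only on the coefficients $\psi(m)$.
\end{corollary}

\begin{proof}
Take $\gamma=1$. As $\cW_2(W_N)\le2$, we may assume $V_N\ge1$. For $i\ne j$ we have
$|\Cov(X_i,X_j)|\le\psi(|i-j|)$. So the covariance of the sums over two disjoint
intervals is at most $\lambda=1+\sum_mm\psi(m)$ in absolute value.

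Cut $I$ from left to right into blocks, closing a block as soon as the variance of
its sum reaches $4\lambda$. The last block may be incomplete. Let $B_1,\ldots,B_M$
be the block sums. Then
\[
V_N\ge\sum_{l<M}\big(\Var(B_l)+2\Cov(B_l,B_{l+1}+\dots+B_M)\big)\ge2\lambda(M-1),
\]
so $M\le2V_N$. Also, the sum over any subinterval of a block has $L^2$ norm at most
$\tau=4\sqrt\lambda+2$.

Fix a block, with sum $B$ and partial sums $B^{(k)}$ up to time $k$. Choose $m$ with
$\psi(m)\le1$ and put $c=m+3\tau$. Discard the $m-1$ summands following time $k$,
and apply $\psi$-mixing and Chebyshev's inequality to the rest. This gives
\[
P\big(A\cap\{|B-B^{(k)}|>c\}\big)\le\tfrac14P(A),\qquad A\in\sigma(X_i:i\le k).
\]
For $t>0$, let $A_t$ be the event that $|B^{(k)}|>t$ for some $k$. At the first such
$k$ we have $|B^{(k)}|\le t+1$. Splitting $A_t$ according to this $k$, we obtain
\[
P(|B|>t+1+c)\le\tfrac14P(A_t),\qquad P(|B|>t-c)\ge\tfrac34P(A_t).
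\]
Hence $P(|B|>t+1+c)\le\frac13P(|B|>t-c)$. By iteration, $B$ has exponential tails
with constants depending only on $\psi$, so $\|B\|_4\le C_\psi$.

The $\psi$-mixing coefficients of $B_1,\ldots,B_M$ are at most those of the original
sequence. Corollary \ref{cor:three}(iii), applied to the block sums, gives
$\cW_2(W_N)\le C_\psi MV_N^{-3/2}\le2C_\psi V_N^{-1/2}$, after enlarging $C_\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar86} A. D. Barbour, Asymptotic expansions based on smooth functions in the
central limit theorem, \emph{Probab. Theory Related Fields} 72 (1986), 289--303.

\bibitem{Bar90} A. D. Barbour, Stein's method for diffusion approximations,
\emph{Probab. Theory Related Fields} 84 (1990), 297--322.

\bibitem{Bob} S. G. Bobkov, Berry--Esseen bounds and Edgeworth expansions in the central
limit theorem for transport distances, \emph{Probab. Theory Related Fields} 170 (2018),
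229--262.

\bibitem{BB} K. Bo{\l}botowski and G. Bouchitt\'e, Sharp inequalities between Zolotarev
and Wasserstein distances in $\mathcal P_2(\bR^d)$, arXiv:2511.00232 (2025).

\bibitem{Bra} R. C. Bradley, Basic properties of strong mixing conditions. A survey and
some open questions, \emph{Probab. Surv.} 2 (2005), 107--144.

\bibitem{Daly} F. Daly, Upper bounds for Stein-type operators,
\emph{Electron. J. Probab.} 13 (2008), 566--587.

\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, Quadratic transportation cost in
the conditional central limit theorem for dependent sequences,
\emph{Ann. H. Lebesgue} 6 (2023); arXiv:2212.04287.

\bibitem{Fang} X. Fang, Wasserstein-2 bounds in normal approximation under local
dependence, \emph{Electron. J. Probab.} 24 (2019); arXiv:1807.05741.

\bibitem{Got} F. G\"otze, On the rate of convergence in the multivariate CLT,
\emph{Ann. Probab.} 19 (1991), 724--739.

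\bibitem{HL} Y. Hafouta and J. Lepp\"anen, Optimal CLT error bounds in the second order
Wasserstein metric via Stein's method for weakly dependent sequences,
arXiv:2610.30352 (2026).

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary
Sequences of Random Variables}, Wolters-Noordhoff, 1971.

\bibitem{LS} J. Lepp\"anen and M. Stenlund, Sunklodas' approach to normal approximation
for time-dependent dynamical systems, \emph{J. Stat. Phys.} 181 (2020); arXiv:1906.03217.

\bibitem{LA} T. Liu and M. Austern, Wasserstein-$p$ bounds via cumulant-based Edgeworth
expansion for $\alpha$-mixing random fields, arXiv:2309.07031.

\bibitem{Min} G. J. Minty, Monotone (nonlinear) operators in Hilbert space,
\emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{Pel} M. Peligrad, An invariance principle for $\phi$-mixing sequences,
\emph{Ann. Probab.} 13 (1985), 1304--1313.

\bibitem{Rio} E. Rio, Upper bounds for minimal distances in the central limit theorem,
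\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 802--817.

\bibitem{SS} L. Saulis and V. A. Statulevi\v{c}ius, \emph{Limit Theorems for Large
Deviations}, Kluwer, 1991.

\bibitem{Sun} J. Sunklodas, On normal approximation for strongly mixing random
variables, \emph{Acta Appl. Math.} 97 (2007), 251--260.

\end{thebibliography}

\end{document}
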